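\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Local Limit Theorems for Robbins-Monro Procedures without Smoothness of the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robbins-Monro procedures, among them stochastic gradient descent, are asymptotically normal. The known local limit theorem requires innovations with smooth densities, which excludes sampling from a finite data set. We remove this requirement. For all but countably many values of the gain constant, the normalized iterate converges in total variation if and only if the mass of the singular part of its law tends to zero. In particular, stochastic gradient descent on a finite data set obeys a local limit theorem as soon as its initial point has a density. Exceptional gains do exist. For the steps $A/(n+B)$ they occur only if $A$ times the Jacobian at the root has an integer eigenvalue. For strongly monotone problems and steps of order $n^{-\beta}$, $\beta<1$, we obtain the optimal rate and expansions of every order in total variation, outside a set of gains of Hausdorff dimension zero. For every gain and every starting point, a local limit theorem then holds down to the scale $\exp(-cn^{1-\beta})$.
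\end{abstract}

\section{Introduction}

The subject of this paper is the local limit theorem for Robbins-Monro procedures whose innovations need not have a density. These procedures go back to \cite{RM}. They look for a zero $\theta^*$ of $h(\theta)=\E[H(\theta,\eta)]$ by means of the recursion
\begin{equation}\label{eq:RM}
\theta_n=\theta_{n-1}-A\gamma_nH(\theta_{n-1},\eta_n).
\end{equation}
Here $H:\R^d\times\mathcal X\to\R^d$ is measurable, the $\eta_n$ are independent copies of $\eta$, and $A>0$ is a constant that we call the \emph{gain}. The usual steps are $\gamma_n=1/(n^\beta+B)$. The most widely used instance is stochastic gradient descent on a finite data set. There $\mathcal X$ is finite and $H(\cdot,v)$ is the gradient of the loss of the data point, or minibatch, $v$.

It is classical that
\begin{equation}\label{eq:U}
U_n=\frac{\theta_n-\theta^*}{\sqrt{\gamma_n}}
\end{equation}
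converges weakly to a Gaussian law, see \cite{Fabian,BMP}. Rates in Wasserstein distances were obtained in \cite{Haque,KS,ZX}. For $\beta<1$ the sharp order is $n^{-\beta/2}+n^{-(1-\beta)}$. For Berry-Esseen bounds for averaged iterates see \cite{SZ,Shesh}. The local limit theorem is due to Konakov, Mammen and Huang \cite{KMH}. With the parametrix method of \cite{KM} they compare, on a finite time horizon, the transition densities of a truncated procedure with those of a diffusion, and they deduce strong approximations. They assume that $H(\theta,\eta)$ has a five times differentiable density. The same type of assumption is made in \cite{KKM}. It fails whenever $\mathcal X$ is finite.

For normalized sums of i.i.d.\ variables with finite variance, Prokhorov \cite{Prokh} proved that convergence in total variation holds if and only if some partial sum has an absolutely continuous component. A random initial value is no substitute for this: if the $\eta_n$ are integers, then $\theta_0+\eta_1+\dots+\eta_n$ has the same fractional part for all $n$. See \cite{Orey} for such obstructions. For \eqref{eq:RM} the situation looks worse, because for $\beta<1$ the randomness of $\theta_0$ is contracted by a factor $\exp(-cn^{1-\beta})$. With discrete innovations, the density of $U_n$ is a mixture of spikes of that width.

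We show that the spikes nevertheless add up to the Gaussian density, unless the gain belongs to a countable set. This holds for the algorithm itself, without truncation, in every dimension, and under assumptions that concern only a neighborhood of $\theta^*$. To our knowledge, no local limit theorem for \eqref{eq:RM} with general discrete innovations was available.

The main idea is to run procedures with different gains on the same innovations. Two such procedures are jointly close to a nondegenerate Gaussian law, however close their gains are. Hence their fine structures are almost orthogonal. By Bessel's inequality, only a few of them can remain correlated with a given function of the initial value.

The form of the results is modelled on number theory and fractal geometry. We have in mind Pisot's theorem that $\operatorname{dist}(\lambda x^n,\Z)\to0$, for some $\lambda\neq0$, is possible only for countably many $x>1$, see \cite{Salem}. We also have in mind the Erd\H os-Kahane and transversality arguments for Bernoulli convolutions, see \cite{PSS}. From there we take the idea of varying a parameter and counting its bad values. For sums of independent discrete variables, Edgeworth expansions in weaker distances are known under Diophantine conditions on the values or the weights \cite{AP,Bobkov}. They rest on the product formula for characteristic functions, which is not available for a nonlinear recursion.

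The results are formulated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. The letters $C$ and $c$ stand for positive constants whose values may change. We write $\|\cdot\|_1$ for the L$_1$-norm of a function and for the total variation norm of a measure. Furthermore, $\BB_\rho=\{y:|y|\le\rho\}$, $Q_M(y)=(1+|y|)^{-M}$ and $t_n=\gamma_1+\dots+\gamma_n$.

\section{Main Results}\label{sec:results}

\subsection{Assumptions and outline of the paper}

The procedure \eqref{eq:RM} starts at a time $N\ge0$ from a value $\theta_N$ that is independent of the innovations. The following three assumptions are always in force.

\begin{itemize}
\item[(A1)] The innovations are i.i.d. The steps are positive, $\gamma_0=1$, and for some $0<\beta\le1$ and $0<\eps_0\le1$
$$n^\beta\gamma_n\to1,\qquad \gamma_{n-1}/\gamma_n=1+\beta/n+O(n^{-1-\eps_0}).$$
\item[(A2)] In a neighborhood of $\theta^*$ the function $H(\cdot,v)$ is infinitely differentiable, and each of its derivatives of order at least one is bounded there, uniformly in $v$. The vector $H(\theta^*,\eta)$ has moments of all orders.
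\item[(A3)] We have $h(\theta^*)=0$. The eigenvalues of the Jacobian $J=\D h(\theta^*)$ have positive real parts, and the covariance matrix $R$ of $H(\theta^*,\eta)$ is positive definite.
\end{itemize}

For rates of convergence we need a global condition in addition.

\begin{itemize}
\item[(A4)] The smoothness and the bounds in (A2) hold on all of $\R^d$. For some positive definite matrix $S$ we have $\langle S\,\D h(\theta)z,z\rangle\ge c|z|^2$ for all $\theta,z\in\R^d$.
\end{itemize}

Assumption (A1) covers $\gamma_n=1/(n^\beta+B)$, $B\geq0$, for all $0<\beta\le1$. Compared with \cite{KMH} we ask for more moments and for more derivatives in $\theta$, but for no regularity of the law of $H(\theta,\eta)$. For smooth losses on a finite data set (A2) holds automatically.

Put $\bar\alpha=0$ if $\beta<1$ and $\bar\alpha=1/2$ if $\beta=1$, and let
$$\alpha_n=\frac{\sqrt{\gamma_{n-1}/\gamma_n}-1}{\gamma_n},\qquad r_n=\sqrt{\gamma_n}+|\alpha_n-\bar\alpha|.$$
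By (A1), $\alpha_n=\frac\beta2n^{\beta-1}(1+O(n^{-\eps_0}))$. Thus $r_n=O(n^{-c})$, and for $\beta<1$
$$r_n\asymp n^{-\beta/2}+n^{-(1-\beta)}.$$
A gain $A$ is \emph{admissible} if the eigenvalues of $AJ-\bar\alpha I$ have positive real parts. This is the usual condition for the central limit theorem, and it is no restriction if $\beta<1$. We denote by $\varphi_A$ the centered Gaussian density whose covariance $\Sigma_A$ solves
$$(AJ-\bar\alpha I)\Sigma_A+\Sigma_A(AJ-\bar\alpha I)^\intercal=A^2R.$$

The function $h$ may have other zeros, so we work on the event $\Omega_*=\{\theta_n\to\theta^*\}$. Let $\mu_n=\PP(\{U_n\in\cdot\}\cap\Omega_*)$, and let $p_n$ be the density of the absolutely continuous part of $\mu_n$.

\begin{definition}
An admissible gain $A$ is non-resonant if, for every starting time and every initial law, there is a constant $c_*\in[0,1]$ such that
$$\int_{\R^d}|p_n(y)-c_*\varphi_A(y)|\dd y\to0.$$
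Otherwise it is resonant.
\end{definition}

In Subsection \ref{sub:trunc} we reduce non-resonance to a property of a truncated procedure. The main results are in Subsection \ref{sub:main}. The two tools for their proofs are presented in Subsections \ref{sub:para} and \ref{sub:pair}. To simplify notation we put $\theta^*=0$ wherever only one zero is considered.

\subsection{Reduction to a truncated modification}\label{sub:trunc}

We need the following class of functions in dimensions $d'=d$ and $d'=2d$. For $G:\R^{d'}\times\mathcal X\to\R^{d'}$ write $g=\E[G(\cdot,\eta)]$, $\xi=G(0,\eta)$ and $\Gamma=\D g(0)-\bar\alpha I$. We call $G$ a \emph{regular field} if the following conditions hold.
\begin{itemize}
\item[(R1)] $G(\cdot,v)$ is smooth, and each derivative of order at least one is bounded on $\R^{d'}\times\mathcal X$. The vector $\xi$ is centered and has all moments.
\item[(R2)] There are $c_0>0$ and a positive definite matrix $S$ such that, with $|z|_S^2=\langle Sz,z\rangle$, we have $\langle S(\D g(x)-\bar\alpha I)z,z\rangle\ge c_0|z|_S^2$ for all $x,z$.
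\item[(R3)] The solution $\Sigma$ of $\Gamma\Sigma+\Sigma\Gamma^\intercal=\operatorname{Cov}(\xi)$ is positive definite.
\end{itemize}
Note that $\operatorname{Cov}(\xi)$ may be singular. We write $\varphi$ for the density of $\mathcal N(0,\Sigma)$. A family of fields is \emph{uniformly regular} if $S$, $c_0$, the bounds in (R1) and a bound for $\Sigma^{-1}$ can be chosen in common. All constants in our estimates for regular fields are uniform over such a family.

If $x_n=x_{n-1}-\gamma_nG(x_{n-1},\eta_n)$, then the normalized chain $Y_n=x_n/\sqrt{\gamma_n}$ satisfies $Y_n=T_n(Y_{n-1},\eta_n)$, where
\begin{equation}\label{eq:T}
T_n(y,v)=(1+\alpha\eps^2)y-\eps\,G\big(\eps(1+\alpha\eps^2)y,v\big),\qquad \eps=\sqrt{\gamma_n},\quad\alpha=\alpha_n.
\end{equation}
Let $\cP_n$ be the linear operator that sends the law of $Y_{n-1}$ to the law of $Y_n$, and put $\cP_{k,n}=\cP_n\cdots\cP_{k+1}$. These operators are positive and do not increase $\|\cdot\|_1$. For large $n$ all maps $T_n(\cdot,v)$ are diffeomorphisms, and $\cP_n$ acts on densities by
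\begin{equation}\label{eq:P}
\cP_nf(y)=\E\big[f(T_n^{-1}(y,\eta))\det\D T_n^{-1}(y,\eta)\big].
\end{equation}
For $G=AH$ we also write $\cP^A_{k,n}$.

Now suppose that $G$ satisfies (R1) only near the origin. Fix a smooth function $0\le\chi\le1$ that equals $1$ on $\BB_1$ and vanishes outside $\BB_2$, and define
$$G^\tau(x,v)=G(0,v)+\D g(0)x+\chi(x/\tau)\big(G(x,v)-G(0,v)-\D g(0)x\big).$$
For small $\tau$ this field satisfies (R1) and agrees with $G$ on $\BB_\tau$. The Jacobian of its mean is $\D g(0)+O(\tau)$, uniformly on $\R^{d'}$. If the eigenvalues of $\Gamma$ have positive real parts, (R2) therefore holds for small $\tau$, with $S$ the solution of $S\Gamma+\Gamma^\intercal S=I$. The same $S$ and $\tau$ serve for all fields with the same local bounds and a nearby matrix $\Gamma$. In particular, every admissible gain has a neighborhood on which the fields $AH^\tau$ are uniformly regular for some $\tau>0$.

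\begin{proposition}\label{prop:trunc}
Suppose that $AH^\tau$ is regular and that its operators satisfy
\begin{equation}\label{eq:F}
\lim_{n\to\infty}\|\cP_{k,n}f\|_1=0\quad\text{for all large $k$ and all $f\in L_1$ with }\textstyle\int f=0.
\end{equation}
Then $A$ is non-resonant for the original procedure.
\end{proposition}

The proof is given in Subsection \ref{pf:trunc}.

\subsection{Main results}\label{sub:main}

\begin{theorem}\label{th:main}
The set of resonant gains is at most countable.

Consequently, for all admissible $A$ outside a countable set and all initial laws with $\PP(\Omega_*)>0$, the conditional law of $U_n$ given $\Omega_*$ converges to $\mathcal N(0,\Sigma_A)$ in total variation if and only if the mass of its singular part tends to zero.
\end{theorem}

This is the analogue of Prokhorov's theorem. The difference from sums is that the absolute continuity may come from the initial value alone. For stochastic gradient descent we get the following statement, which needs no convexity and no growth condition.

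\begin{corollary}\label{cor:sgd}
Let $\mathcal X$ be finite and $H(\theta,v)=\nabla\ell_v(\theta)$ with $\ell_v\in C^\infty(\R^d)$. For all $A>0$ outside a countable set the following holds. Let $\theta_0$ have a density. Let $\theta^*$ be any local minimum of the mean loss at which (A3) holds, $A$ is admissible and $\PP(\Omega_*)>0$. Then, given $\Omega_*$, the vector $U_n$ has a density, and this density converges to $\varphi_A$ in L$_1$.
\end{corollary}

In two cases we can locate the exceptional set. The first is the classical choice of steps. The second includes the innovations considered in \cite{KMH}.

\begin{theorem}\label{th:explicit}
An admissible gain $A$ is non-resonant in each of the following cases.
\begin{itemize}
\item[(i)] $\gamma_n=1/(n+B)$ with $B\ge0$, and $AJ$ has no eigenvalue in $\{1,2,3,\dots\}$.
\item[(ii)] For all $\theta$ near $\theta^*$, the law of $H(\theta,\eta)$ dominates a fixed positive multiple of the Lebesgue measure on a fixed ball.
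\end{itemize}
\end{theorem}

We turn to rates of convergence. Part (i) of the next theorem is a local limit theorem in the sense of Stone \cite{Stone}, together with a strong approximation. It allows a deterministic start, and then $U_n$ may take only finitely many values.

\begin{theorem}\label{th:rate}
Assume (A4), $\beta<1$, $N=0$ and $\E|\theta_0|^2<\infty$. For every $A>0$ and $K\ge1$ there are polynomials $\pi_n$ of bounded degree, with coefficients $O(r_n)$ and not depending on the initial law, such that the following holds.
\begin{itemize}
\item[(i)] With $\ell_n=\exp(-cn^{1-\beta})$, every cube $\mathcal C$ of side length at least $\ell_n$ satisfies
$$\Big|\PP(U_n\in\mathcal C)-\int_{\mathcal C}(1+\pi_n)\varphi_A\Big|\le Cn^{-K}\operatorname{vol}(\mathcal C).$$
Moreover, $U_n$ can be coupled with $Z_n\sim\mathcal N(0,\Sigma_A)$ in such a way that $\PP(|U_n-Z_n|>\ell_n)\le Cr_n$.
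\item[(ii)] Suppose that $\theta_0$ has a $C^1$ density which, together with its gradient, decays faster than every power. Put $L=\sup\|\D H\|$ and $A_0=(L\max_{n\ge1}\gamma_n)^{-1}$. Then $\sup_np_n\le C_MQ_M$ for all $A<A_0$ and all $M$. For all $A<A_0$ outside a set of Hausdorff dimension zero,
$$\|p_n-(1+\pi_n)\varphi_A\|_1\le Cn^{-K}.$$
In particular, for these gains $p_n\to\varphi_A$ almost everywhere and
\begin{equation}\label{eq:rate}
\|p_n-\varphi_A\|_1\le C\big(n^{-\beta/2}+n^{-(1-\beta)}\big).
\end{equation}
\end{itemize}
\end{theorem}

In case (ii), a maximal coupling makes $U_n$ equal to a Gaussian vector with probability $1-O(r_n)$. The constants depend on $A$, $K$ and the initial law, and the exceptional set in (ii) may depend on the initial law.

We now discuss the optimality of these results. In all three examples $d=1$ and $H(\theta,\eta)=\theta-\eta$, and $\theta_n\to0$ almost surely.

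\emph{There can be infinitely many resonant gains.} Let $\eta=\pm1$ with equal probabilities, let $\gamma_n=1/n$, and let $A$ be a positive integer. With $W_n=n(n-1)\cdots(n-A+1)$ we have
$$W_n\theta_n-W_{n-1}\theta_{n-1}=A\eta_nW_n/n\in\Z.$$
Start at $N=A$ with $W_N\theta_N$ uniform on $[0,1/2]$. Then $U_n$ has a density, but it lies in the set $\sqrt n\,W_n^{-1}(\Z+[0,1/2])$, whose Gaussian measure tends to $1/2$. Together with Theorem \ref{th:explicit} this shows that the resonant gains are exactly $1,2,3,\dots$

\emph{Resonance occurs for every $\beta<1$.} With the same innovations put
$$W_n=\Big\lceil\prod_{j=1}^n(1+j^{-\beta})\Big\rceil,\qquad\gamma_n=1-\frac{W_{n-1}}{W_n}=\frac1{n^\beta+1}+O(e^{-cn^{1-\beta}}).$$
Then (A1) holds. For $A=1$ we have $W_n\theta_n-W_{n-1}\theta_{n-1}=(W_n-W_{n-1})\eta_n\in\Z$, so this gain is resonant. If $\theta_0=0$, then $\theta_n\in W_n^{-1}\Z$. Hence the scale $\ell_n$ in Theorem \ref{th:rate} is optimal up to the value of $c$.

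\emph{The rate \eqref{eq:rate} is attained.} Let $\E\eta=0$, $\E\eta^2=1$, $\E\eta^3\ne0$, and let $\theta_0$ be standard normal. The linear recursions for the moments give
$$\E U_n^2-\Sigma_A\sim\tfrac14\big(\beta n^{\beta-1}+A^2n^{-\beta}\big),\qquad\E U_n^3\sim\tfrac13A^2\,\E[\eta^3]\,n^{-\beta/2}.$$
By Theorem \ref{th:rate}(ii) and the Cauchy-Schwarz inequality, the left-hand sides equal $\int y^2\pi_n\varphi_A$ and $\int y^3\pi_n\varphi_A$ up to $O(n^{-K/2})$. Since the degrees are bounded, taking $K=2$ gives $\|\pi_n\varphi_A\|_1\ge cr_n$, and so $\|p_n-\varphi_A\|_1\ge cr_n$ for large $n$. The same two powers, the first with a logarithmic factor, appear in the upper bound for transition densities in \cite{KMH}.

Our results concern the law at one time. For finite $\mathcal X$ this cannot be avoided, because the law of $(U_k,U_n)$ is carried by finitely many graphs. We do not know whether resonant gains exist for the exact sequence $\gamma_n=1/(n^\beta+B)$ with $\beta<1$, and we give no rate for $\beta=1$.

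\subsection{A parametrix without transition densities}\label{sub:para}

The parametrix method starts from an explicit approximate solution of the forward equation and controls the error by Duhamel's formula. In \cite{KM,KMH} the approximate solution is the transition density of a frozen chain. Here no such density exists. We start the chain from its Gaussian limit instead, and use polynomial multiples of $\varphi$. Formal expansions of this kind are familiar from the system size expansion \cite{vK}. The essential point of the next proposition is that its bounds are pointwise and hold on an infinite time horizon.

\begin{proposition}\label{prop:para}
Let $G$ be regular. There are $\kappa>0$ and $M_0>d'+1$ with the following property. For all $K\ge1$ and $M\ge M_0$ there are $C$ and $k_0$ such that, for $k_0\le k\le n$,
\begin{align}
\cP_{k,n}Q_M&\le CQ_M,\label{eq:dom}\\
|\cP_{k,n}\varphi-(1+\pi_{k,n})\varphi|&\le Ck^{-K}Q_M.\label{eq:exp}
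\end{align}
Here $\pi_{k,n}$ is a polynomial whose degree is bounded in terms of $K$. Its coefficients are bounded by $Cn^{-\kappa}$, and by $Cr_n$ if $\beta<1$.
\end{proposition}

For the proof see Subsection \ref{pf:para}. The proposition holds for resonant gains too. Thus the error $k^{-K}$ need not disappear as $n\to\infty$, and a further argument is needed to obtain \eqref{eq:F}.

\subsection{Comparison of procedures with different gains}\label{sub:pair}

In this subsection we assume that the fields $AH$ are uniformly regular for $A$ near a given $A_*$. This is true under (A4) if $\beta<1$. In general it is true after $H$ has been replaced by $H^\tau$. We write $U_n^A$ for the normalized procedure with gain $A$. All these procedures use the same innovations.

\begin{lemma}\label{lem:pair}
There are a compact interval $\cI$ with $A_*$ in its interior and positive definite $2d\times2d$ matrices $\hat\Sigma_{A,A'}$, depending smoothly on $A,A'\in\cI$ and with upper left block $\Sigma_A$, such that the following holds. Let $K\geq1$, let $A\ne A'$ be in $\cI$, and suppose that
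$$\hat Y_n=\Big(U_n^A,\ \frac{U_n^{A'}-U_n^A}{A'-A}\Big)$$
has the law $\mathcal N(0,\hat\Sigma_{A,A'})$ at a time $k\ge k_0$. Then for every $n\ge k$ the law of $\hat Y_n$ is within $Ck^{-K}$, in total variation, of a signed density $\hat f$ with $\|\nabla\hat f\|_1\le C$. The constants $C$ and $k_0$ do not depend on $A$ and $A'$.
\end{lemma}

The lemma leads to the central estimate of the paper. For a bounded function $w$ put
$$e_{k,n}(A,w)=\Big\|\cP^A_{k,n}\Big[\Big(w-\int w\varphi_A\Big)\varphi_A\Big]\Big\|_1.$$
This quantity measures how much $U_n^A$ remembers of $w(U_k^A)$ when $U^A_k$ has the density $\varphi_A$. It is non-increasing in $n$.

\begin{proposition}\label{prop:key}
For every $K\ge1$ there are $C_K$ and $k_0$ with the following property. Let $(A,y)\mapsto w_A(y)$ be a function on $\cI\times\R^d$ with $|w_A|\le1$ and with Lipschitz constant $\Lambda\ge1$. Let $m\ge2$, and let $A_1,\dots,A_m\in\cI$ satisfy $0<\delta'\le|A_i-A_j|\le\delta$ for $i\ne j$. Then, for $k_0\le k\le n$,
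$$\min_{i\le m}e_{k,n}(A_i,w_{A_i})\le C_K\bigg(\frac1{\sqrt m}+k^{-K}+\Lambda\delta+\sqrt\delta+\Big(\frac{e^{-c(t_n-t_k)}}{\delta'}\Big)^{1/3}\bigg).$$
\end{proposition}

Both statements are proved in Subsection \ref{pf:key}. Theorem \ref{th:main} will follow by letting $n\to\infty$ with $k$ fixed, and Theorem \ref{th:rate}(ii) by choosing $k=\lceil\sqrt n\rceil$.

\section{Proofs}\label{sec:proofs}

We fix a smooth probability density $\psi$ supported by $\BB_1$ and write $\psi_\sigma(y)=\sigma^{-d}\psi(y/\sigma)$.

\subsection{Some bounds}\label{sub:bounds}

We collect four lemmas, which are proved in Subsection \ref{pf:bounds}. In the first three, $G$ is a regular field and the time indices are large enough.

\begin{lemma}\label{lem:contr}
Two copies of the normalized chain, driven by the same innovations and started at time $k$ from $y$ and $y'$, satisfy
$$\E|Y_n-Y_n'|^2\le Ce^{-2c(t_n-t_k)}|y-y'|^2.$$
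\end{lemma}

We put $V(y)=1+|y|_S^2$ and $Q=V^{-M/2}$. The function $Q$ is comparable to $Q_M$.

\begin{lemma}\label{lem:super}
There is $M_0>d'+1$ such that, for $M\ge M_0$ and $n\ge n_0(M)$,
$$C^{-1}Q\le\cP_nQ\le(1-\gamma_n)Q+C\gamma_n\varphi.$$
\end{lemma}

Let $\cH_l$ be the span of the derivatives of order $l$ of $\varphi$. Then $\cH_{\le m}=\cH_0\oplus\dots\oplus\cH_m$ consists of the products of $\varphi$ with polynomials of degree at most $m$. The Fokker-Planck operator of the limiting Ornstein-Uhlenbeck process is
$$\cL f=\operatorname{div}(f\,\Gamma y)+\tfrac12\operatorname{tr}\big(\operatorname{Cov}(\xi)\nabla^2f\big).$$

\begin{lemma}\label{lem:taylor}
Let $m\ge3$. Uniformly for $f$ in a bounded subset of $\cH_{\le m}$,
$$|\cP_nf-f-\gamma_n(\cL+\mathcal R_n)f|\le C\gamma_n^{(m+1)/2}Q,$$
where $\mathcal R_n$ is a linear map from $\cH_{\le m}$ to $\cH_1\oplus\dots\oplus\cH_{2m}$. Its block from $\cH_l$ to $\cH_{l'}$ has norm at most $Cr_n^{\max(1,(l'-l)/3)}$.
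\end{lemma}

The last lemma contains crude bounds that also apply to the first steps.

\begin{lemma}\label{lem:lip}
Let $H$ satisfy (R1) and put $L=\sup\|\D H\|$. Let $k\ge0$ be fixed, and let $\cI$ be a compact interval of gains with $\sup\{A\gamma_jL:A\in\cI,\ j>k\}<1$. Then $\cP^A_{k,n}Q_M\le C_{n,M}Q_M$ for $A\in\cI$. If $f\in C^1$ and $|f|+|\nabla f|\le CQ_1$, then $(A,y)\mapsto\cP^A_{k,n}f(y)$ has Lipschitz constant at most $Cn^Ce^{Ct_n}$ for $n>k$.
\end{lemma}

\subsection{Proof of Proposition \ref{prop:para}}\label{pf:para}

An element of $\cH_l$ has the form $f=p(\nabla)\varphi$ with a homogeneous polynomial $p$ of degree $l$. We give it the norm $\|f\|=\sup\{|p(z)|:|z|_{S^{-1}}\le1\}$. Taking Fourier transforms, we see that $\cL$ preserves $\cH_l$ and that $e^{s\cL}$ replaces $p(z)$ by $p(e^{-s\Gamma^\intercal}z)$. By (R2) and duality, $|e^{-s\Gamma^\intercal}z|_{S^{-1}}\le e^{-c_0s}|z|_{S^{-1}}$. Hence
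\begin{equation}\label{eq:OU}
\|f+\gamma_j\cL f\|\le(1-c_0l\gamma_j+C_l\gamma_j^2)\|f\|,\qquad f\in\cH_l.
\end{equation}

\emph{Construction of the parametrix.} Choose $0<\kappa\le c_0/8$ such that $r_j=O(j^{-4\kappa})$. Then choose $m\ge3$ with $\kappa m\ge K+1$, and let $\Pi$ be the projection onto $\cH_{\le m}$ along the higher spaces $\cH_l$. Define
$$f_k=\varphi,\qquad f_j=f_{j-1}+\gamma_j(\cL+\Pi\mathcal R_j)f_{j-1}\quad(j>k).$$
Write $f_j^{(l)}$ for the component of $f_j$ in $\cH_l$. We have $f_j^{(0)}=\varphi$ for all $j$. Put
$$b_j=\sum_{l=1}^mj^{\kappa l}\|f_j^{(l)}\|.$$
Since $4\max(1,q/3)\ge1+q$ for $q\ge0$, the block of $\mathcal R_j$ from $\cH_l$ to $\cH_{l'}$ has norm at most
\begin{equation}\label{eq:block}
Cj^{-\kappa}j^{-\kappa(l'-l)_+}.
\end{equation}
By (A1), $(j/(j-1))^{\kappa l}\le1+2\kappa l\gamma_j$ for large $j$. With \eqref{eq:OU} and \eqref{eq:block} this gives
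$$b_j\le(1-c_0\gamma_j/2)b_{j-1}+C\gamma_jj^{-\kappa}(1+b_{j-1}).$$
As $b_k=0$, we get $b_j\le1$ for all $j\ge k$, provided that $k_0$ is large. We define $\pi_{k,n}$ by $f_n=(1+\pi_{k,n})\varphi$. Its coefficients are $O(n^{-\kappa})$.

Without the weights, the same computation shows that $b_j'=\sum_{l\geq1}\|f_j^{(l)}\|$ satisfies $b_j'\le(1-c_0\gamma_j/2)b'_{j-1}+C\gamma_jr_j$. If $\beta<1$, the sequence $j^{-\beta/2}+j^{\beta-1}\asymp r_j$ has relative increments $O(1/j)=o(\gamma_j)$. Induction then gives $b_n'\le Cr_n$.

\emph{The error.} By \eqref{eq:block} and $b_{j-1}\le1$, the discarded term $(I-\Pi)\mathcal R_jf_{j-1}$ has norm $O(j^{-\kappa m})$ in $\cH_{\le2m}$. Also $\gamma_j^{(m+1)/2}\le r_j^{m+1}=O(j^{-\kappa m})$. So Lemma \ref{lem:taylor} yields
$$|\cP_jf_{j-1}-f_j|\le Cj^{-K-1}Q.$$
Fix $n$ and let $\Theta=\max_{k_0\le j\le n}\sup_y\cP_{j,n}Q(y)/Q(y)$. This number is finite by Lemma \ref{lem:super}. Duhamel's formula gives, for $k_0\le k\le n$,
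\begin{equation}\label{eq:duh}
|\cP_{k,n}\varphi-f_n|=\Big|\sum_{j=k+1}^n\cP_{j,n}(\cP_jf_{j-1}-f_j)\Big|\le C\Theta k^{-K}Q.
\end{equation}
In particular $\cP_{k,n}\varphi\le C(1+\Theta/k_0)Q$. On the other hand, by Lemma \ref{lem:super},
$$\cP_{k,n}Q\le(1-\gamma_{k+1})\cP_{k+1,n}Q+\gamma_{k+1}C\,\cP_{k+1,n}\varphi.$$
Backward induction on $k$ shows that $\Theta\le C(1+\Theta/k_0)$. The constant $C$ does not depend on $n$, and it does not grow when $k_0$ is increased. For $k_0\ge2C$ we get $\Theta\le2C$. This is \eqref{eq:dom}, and \eqref{eq:exp} follows from \eqref{eq:duh}. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:trunc}}\label{pf:trunc}

Let $f\in L_1$ and let $k\le l$ be large. The function $\cP_{k,l}f-(\int f)\varphi_A$ has integral zero. By \eqref{eq:F} and \eqref{eq:exp},
$$\limsup_{n\to\infty}\Big\|\cP_{k,n}f-\Big(\int f\Big)\varphi_A\Big\|_1\le\|f\|_1\limsup_{n\to\infty}\|\cP_{l,n}\varphi_A-\varphi_A\|_1\le\frac{C\|f\|_1}l.$$
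Since $l$ is arbitrary, $\cP_{k,n}f\to(\int f)\varphi_A$ in L$_1$.

We return to the original procedure. Let $\Omega_k=\{|\theta_j|\le\tau\text{ for all }j\ge k\}$. Choose events $E_k$, determined by the initial value and the innovations up to time $k$, with $\PP(E_k\triangle\Omega_*)\to0$. On $\Omega_k$ the procedure agrees with the truncated procedure started at time $k$ from $\theta_k$. By the Markov property,
$$\sup_{n\ge k}\|\mu_n-\cP_{k,n}\mu_k\|_1\le2\PP(\Omega_*\setminus\Omega_k)+2\PP(E_k\triangle\Omega_*)=:\delta_k\to0.$$
Put $c_k=\int p_k$. The measure $\cP_{k,n}\mu_k$ dominates the measure with density $\cP_{k,n}p_k$. Taking absolutely continuous parts, we obtain
$$\limsup_{n\to\infty}\int(c_k\varphi_A-p_n)_+\le\delta_k.$$
Let $k\to\infty$ along a sequence on which $c_k$ tends to $c_*=\limsup_nc_n$. It follows that $\int(c_*\varphi_A-p_n)_+\to0$. Therefore
$$\|p_n-c_*\varphi_A\|_1=c_n-c_*+2\int(c_*\varphi_A-p_n)_+$$
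has upper limit zero. \hfill$\square$

\subsection{Proofs of Lemma \ref{lem:pair} and Proposition \ref{prop:key}}\label{pf:key}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
Put $a=A'-A$. The process $\hat Y_n$ is the normalized chain of the field
$$\hat G(x,z,v)=\Big(AH(x,v),\ H(x+az,v)+A\int_0^1\D H(x+saz,v)z\dd s\Big),$$
because the second component equals $(A'H(x+az,v)-AH(x,v))/a$. The formula makes sense for $a=0$ too. On the unit ball the derivatives of $\hat G$ are bounded, uniformly for $A,A'$ near $A_*$. With $\xi=H(0,\eta)$ we have
$$\hat G(0,0,\eta)=\begin{pmatrix}A\xi\\ \xi\end{pmatrix},\qquad\D\hat g(0)=\begin{pmatrix}AJ&0\\J&A'J\end{pmatrix}.$$
The eigenvalues of $\D\hat g(0)-\bar\alpha I$ have positive real parts. Let $\hat\Sigma_{A,A'}$ solve the Lyapunov equation in (R3) for $\hat G$. It is smooth in $(A,A')$, and its upper left block is $\Sigma_A$.

For $A=A'$, the matrix $e^{-s\D\hat g(0)}$ sends $(A\xi,\xi)$ to $(Ae^{-sAJ}\xi,(I-sAJ)e^{-sAJ}\xi)$. So the quadratic form of $\hat\Sigma_{A,A}$ at $(p,q)\in\R^{2d}$ equals
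$$\int_0^\infty e^{2\bar\alpha s}\big|R^{1/2}e^{-sAJ^\intercal}(Ap+q-sAJ^\intercal q)\big|^2\dd s.$$
As $R$ and $J$ are invertible, this vanishes only for $p=q=0$. By continuity, $\hat\Sigma_{A,A'}$ is uniformly positive definite for $A,A'$ in a small interval $\cI$ around $A_*$. After shrinking $\cI$, the truncated fields $\hat G^\tau$ are uniformly regular for some $\tau>0$.

Apply Proposition \ref{prop:para} to $\hat G^\tau$. By \eqref{eq:exp} the assertion holds for the truncated chain. By \eqref{eq:dom} the densities of this chain are at most $CQ_M$ at all times. The probability that it leaves $\BB_{\tau/\sqrt{\gamma_j}}$ at some time $j\ge k$ is thus at most $C\sum_{j\ge k}\gamma_j^{(M-2d)/2}$. This is $O(k^{-K})$ for large $M$. Outside this event the truncated chain coincides with $\hat Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $(Y,Z)\sim\mathcal N(0,\hat\Sigma_{A_1,A_1})$ be independent of the innovations. We start the procedure $U^i=U^{A_i}$ at time $k$ from
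$$U_k^i=Y+(A_i-A_1)Z.$$
For $i\ne j$ we then have
$$\Big(U_k^i,\frac{U_k^j-U_k^i}{A_j-A_i}\Big)=(U_k^i,Z).$$
This is a centered Gaussian vector with covariance $\hat\Sigma_{A_i,A_j}+O(\delta)$. Its law is therefore within $C\delta$ of $\mathcal N(0,\hat\Sigma_{A_i,A_j})$ in total variation. Thus Lemma \ref{lem:pair} applies to all pairs at once, with an additional error $C\delta$.

Put $\bar w_i=w_{A_i}-\int w_{A_i}\varphi_{A_i}$, and let $u_i$ be the sign of $F_i=\cP_{k,n}^{A_i}(\bar w_i\varphi_{A_i})$. For $\sigma>0$ we split $u_i$ into the smooth part $u_i*\psi_\sigma$ and the oscillating part $\tilde u_i=u_i-u_i*\psi_\sigma$. Then
$$e_{k,n}(A_i,w_{A_i})=\int(u_i*\psi_\sigma)F_i+\int\tilde u_iF_i.$$

\emph{The smooth part.} By Lemma \ref{lem:contr}, the function $y\mapsto\E[(u_i*\psi_\sigma)(U_n^i)\mid U_k^i=y]$ has Lipschitz constant at most $C\sigma^{-1}e^{-c(t_n-t_k)}$. Since $\bar w_i\varphi_{A_i}$ has integral zero,
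\begin{equation}\label{eq:low}
\Big|\int(u_i*\psi_\sigma)F_i\Big|\le C\sigma^{-1}e^{-c(t_n-t_k)}.
\end{equation}

\emph{The oscillating part.} Put $\zeta_i=\tilde u_i(U_n^i)$, so that $|\zeta_i|\le2$. The law of $U_k^i$ is within $C\delta$ of $\varphi_{A_i}$, and $|\bar w_i(U_k^i)-\bar w_1(Y)|\le C\Lambda\delta(1+|Z|)$. Hence
\begin{equation}\label{eq:high}
\int\tilde u_iF_i=\E[\bar w_1(Y)\zeta_i]+O(\Lambda\delta).
\end{equation}
The variables $\zeta_i$ are almost orthogonal. To see this, let $i\ne j$ and $a=A_j-A_i$. Lemma \ref{lem:pair}, applied with $2K$, gives
$$\E[\zeta_i\zeta_j]=\iint\tilde u_i(y)\,\tilde u_j(y+az)\,\hat f(y,z)\dd y\dd z+O(k^{-2K}+\delta).$$
Insert $\tilde u_j(x)=\int(u_j(x)-u_j(x-\sigma b))\psi(b)\dd b$ and shift $z$ by $\sigma b/a$ in the second term. The double integral is then at most
$$2\sup_{|b|\le1}\|\hat f(\cdot,\cdot+\sigma b/a)-\hat f\|_1\le C\sigma/\delta'$$
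in absolute value. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:bessel}
\frac1m\sum_{i=1}^m\E[\bar w_1(Y)\zeta_i]\le2\bigg(\E\Big[\Big(\frac1m\sum_{i=1}^m\zeta_i\Big)^2\Big]\bigg)^{1/2}\le C\Big(\frac1m+k^{-2K}+\delta+\frac\sigma{\delta'}\Big)^{1/2}.
\end{equation}
The minimum over $i$ is at most the average. So the proposition follows from \eqref{eq:low}--\eqref{eq:bessel} with $\sigma^3=\delta'e^{-2c(t_n-t_k)}$.
\end{proof}

\subsection{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:sgd}}

\begin{proof}[Proof of Theorem \ref{th:main}]
The admissible gains are covered by countably many intervals $\cI$ as in Lemma \ref{lem:pair}, each with its own truncation of $H$. Fix one of them. By Proposition \ref{prop:trunc} it suffices to prove \eqref{eq:F} for all but countably many $A\in\cI$.

Put $e_k(A,w)=\lim_ne_{k,n}(A,w)$, and let $C_1$ be the constant of Proposition \ref{prop:key} for $K=1$. We claim that for $k\ge k_0$ and a Lipschitz function $w$ with $|w|\le1$, the set
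$$\mathcal E_{k,w}=\{A\in\cI:e_k(A,w)>2C_1/k\}$$
is finite. Otherwise it has an accumulation point. For all $m$ and $\delta$ it then contains $m$ distinct points at mutual distances at most $\delta$. Letting $n\to\infty$ in Proposition \ref{prop:key}, we get
$$2/k\le m^{-1/2}+1/k+\Lambda\delta+\sqrt\delta.$$
This is false for large $m$ and small $\delta$.

Take a countable family of Lipschitz functions with $|w|\le1$ that is dense, for local L$_1$-convergence, among all measurable functions with $|w|\le1$. The union $\mathcal E$ of the sets $\mathcal E_{k,w}$ over this family and over $k\ge k_0$ is countable. For $A\in\cI\setminus\mathcal E$ we get by approximation
\begin{equation}\label{eq:allw}
e_k(A,w)\le2C_1/k\quad\text{for all $k\ge k_0$ and all measurable $w$ with }|w|\le1.
\end{equation}

Now let $f$ be bounded, with compact support and integral zero. Let $l$ be large and put $f_k=\cP^A_{l,k}f$. By \eqref{eq:dom}, $|f_k|\le CQ_M$ for all $k\ge l$. Given $\rho$, we can therefore write $f_k\mathbf 1_{\BB_\rho}=C_\rho w_k\varphi_A$, where $|w_k|\le1$ and $C_\rho$ does not depend on $k$. As $\int f_k=0$, we also have $|C_\rho\int w_k\varphi_A|\le C\int_{|y|>\rho}Q_M$. By \eqref{eq:allw},
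$$\lim_{n\to\infty}\|\cP_{l,n}^Af\|_1\le\frac{2C_1C_\rho}k+2C\int_{|y|>\rho}Q_M.$$
We let first $k\to\infty$ and then $\rho\to\infty$. The functions $f$ considered are dense among the integrable functions with integral zero, so \eqref{eq:F} follows.

For the second assertion of the theorem, note that $c_*=\lim_n\int p_n$. Hence the singular mass tends to zero if and only if $c_*=\PP(\Omega_*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sgd}]
Zeros of $h$ that satisfy (A3) are isolated, so there are at most countably many of them. We exclude their resonant gains.

For fixed $v$, a point $\theta$ lies in at most $d$ of the sets $\{\det(I-s\,\D H(\cdot,v))=0\}$, $s>0$. Hence only countably many of these sets have positive Lebesgue measure. After countably many further gains are excluded, every map $\theta\mapsto\theta-A\gamma_nH(\theta,v)$ has a non-zero Jacobian almost everywhere. Such maps preserve absolute continuity. So $\mu_n$ has no singular part, and Theorem \ref{th:main} applies.
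\end{proof}

\subsection{Proof of Theorem \ref{th:explicit}}

We replace $H$ by $H^\tau$ and verify \eqref{eq:F}. Fix a large $k$. It suffices to consider $f\in C^1$ with compact support, $\int f=0$ and $|f|\le Q$. Put
$$f_n=\cP_{k,n}f,\qquad q_n=\cP_{k,n}Q,\qquad w_n=f_n/q_n\in[-1,1].$$

\emph{Step 1: almost invariance of $w_n$.} By \eqref{eq:dom}, $q_n\le CQ$. By Lemma \ref{lem:super}, $q_l\ge c_l\varphi_A$ with $c_l>0$ for every $l$. So \eqref{eq:exp} gives $q_n\ge c_l(\varphi_A-C(l^{-\kappa}+l^{-1})Q)$ for $n\ge l$. Taking $l$ large, we see that on each ball the functions $q_n$ are bounded away from zero, uniformly in $n$.

Start the chain at time $k$ with a density proportional to $Q$. Then $w_n(Y_n)=\E[w_{n-1}(Y_{n-1})\mid Y_n]$, and hence
$$\sum_{n>k}\E\big[(w_n(Y_n)-w_{n-1}(Y_{n-1}))^2\big]=\sum_{n>k}\big(\E[w_{n-1}^2(Y_{n-1})]-\E[w_n^2(Y_n)]\big)\le1.$$
With $\Delta_n(v,\rho)=\|w_n(T_n(\cdot,v))-w_{n-1}\|_{L_2(\BB_\rho)}$ we obtain
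\begin{equation}\label{eq:diss}
\sum_{n>k}\E[\Delta_n(\eta,\rho)^2]<\infty\quad\text{for every }\rho.
\end{equation}

Let $\omega_n(s,\rho)=\sup_{|b|\le s}\|w_n(\cdot+b)-w_n\|_{L_2(\BB_\rho)}$. It is enough to prove that
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}\omega_n(\rho,\rho)=0\quad\text{for every }\rho.
\end{equation}
Indeed, along a subsequence $w_n$ is then close in $L_2(\BB_{\rho/2})$ to constants $a_n\in[-1,1]$. Thus $\|f_n-a_nq_n\|_1\le o(1)+C\int_{|y|>\rho/2}Q$. Since $\int f_n=0$, the same bound holds for $|a_n|\int q_n$. As $\|f_n\|_1$ is non-increasing and $\rho$ is arbitrary, $\|f_n\|_1\to0$.

\emph{Step 2: case (ii).} Let $\BB$ be the ball in the assumption, and put $s_n=1+\alpha_n\gamma_n$. For large $n$,
$$\int_{\BB}\|w_n(s_n\,\cdot-A\sqrt{\gamma_n}z)-w_{n-1}\|^2_{L_2(\BB_\rho)}\dd z\le C\,\E[\Delta_n(\eta,\rho)^2].$$
If $|z'|$ is at most half the radius of $\BB$, there is a point $z$ such that the integrand is at most $C\,\E[\Delta_n(\eta,\rho)^2]$ at both $z\in\BB$ and $z+z'\in\BB$. This gives $\omega_n(c\sqrt{\gamma_n},\rho-1)^2\le C\,\E[\Delta_n(\eta,\rho)^2]$. Composing $O(\gamma_n^{-1/2})$ translations, we get
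$$\gamma_n\,\omega_n(\rho,\rho)^2\le C_\rho\,\E[\Delta_n(\eta,2\rho+1)^2].$$
Now \eqref{eq:goal} follows from \eqref{eq:diss} and $\sum\gamma_n=\infty$.

In case (i) we produce translations on all polynomial scales from commutators of steps, in the spirit of H\"ormander's argument \cite{Horm}.

\emph{Step 3: brackets.} On $(0,\infty)\times\R^d$ consider the vector fields
$$X_v(s,\theta)=\big(1,\,-As^{-1}H(\theta,v)\big).$$
We write $[X,Z]=(\D Z)X-(\D X)Z$. For $v_0,v_1,\ldots\in\mathcal X$ put
$$Z_1=X_{v_1}-X_{v_0},\qquad Z_r=[X_{v_r},Z_{r-1}].$$
These fields have first component zero, and we regard them as $\R^d$-valued. For such a field $Z$, the equation $h(0)=0$ gives
$$\E\big[[X_\eta,Z](s,0)\big]=\partial_sZ(s,0)+s^{-1}AJZ(s,0).$$
If the $v_j$ are independent copies of $\eta$, induction therefore yields
$$\E[Z_r(s,0)\mid v_1]=-As^{-r}\prod_{j=1}^{r-1}(AJ-jI)\,H(0,v_1).$$
The matrix product is invertible by assumption, and $R$ is positive definite. Thus $Z_r(1,0)$ does not lie almost surely in a proper subspace.

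By \eqref{eq:diss}, almost every $v$ satisfies $\sum_n\Delta_n(v,\rho)^2<\infty$ for all $\rho$. So for every $r$ there is a basis of $\R^d$ that consists of vectors $Z_r(1,0)$ formed with such values of $v$.

Here $t_n=O(\ln n)$. By Lemma \ref{lem:lip} and Step 1, there is an integer $i_0$ such that, on every ball, the Lipschitz constant of $w_n$ is $o(n^{i_0/2})$. We fix bases as above for $r\le i_0+2$. Let $\mathcal V$ be the finite set of values $v$ that they use, and put, for large $n$,
$$E_n(\rho)=\sum_{v\in\mathcal V}\ \sum_{|j-n|\le\rho\sqrt n}\Delta_j(v,\rho).$$
By the Cauchy-Schwarz inequality, $\sum_nE_n(\rho)^2/n\le C\sum_{v\in\mathcal V}\sum_j\Delta_j(v,\rho)^2<\infty$. A diagonal argument gives a subsequence on which $E_n(\rho)\to0$ for all $\rho$. From now on $n$ runs through this subsequence, and $\eps=\sqrt{\gamma_n}$.

\emph{Step 4: commutators.} Represent the time $j$ by $s=\eps^2(j+B)$, so that the time $n$ is $s=1$. One step of \eqref{eq:RM} with innovation $v$ is the map
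$$\Phi_v(s,\theta)=\Big(s+\eps^2,\ \theta-\frac{\eps^2A}{s+\eps^2}H(\theta,v)\Big).$$
For $0<a\le\eps$ write $\Phi\simeq aX$ if $\Phi=\mathrm{id}+a(X+O(\eps))$, locally uniformly and with all derivatives. Gronwall's inequality shows that $\Phi_v^{\pm m}\simeq m\eps^2(\pm X_v)$ for $v\in\mathcal V$ and $1\le m\le1/\eps$. Suppose that $\Phi=\mathrm{id}+a\tilde X\simeq aX$ and $\Psi=\mathrm{id}+b\tilde Z\simeq bZ$. Then
$$\Psi\Phi-\Phi\Psi=b(\tilde Z\circ\Phi-\tilde Z)-a(\tilde X\circ\Psi-\tilde X)=ab\big([X,Z]+O(\eps)\big).$$
Applying $(\Phi\Psi)^{-1}=\mathrm{id}+O(\eps)$, we get $\Psi^{-1}\Phi^{-1}\Psi\Phi\simeq ab[X,Z]$.

By a \emph{word} we mean a composition of a bounded number of blocks $\Phi_v^{\pm m}$, with $v\in\mathcal V$ and $m\le1/\eps$, that preserves $s$. Start with $\Phi_{v_0}^{-m_1}\Phi_{v_1}^{m_1}$ and take commutators with $\Phi_{v_2}^{m_2},\dots,\Phi_{v_r}^{m_r}$. At $s=1$, and in the variable $y=\theta/\eps$, the resulting word acts on bounded sets as
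$$y\mapsto y+m_1\cdots m_r\,\eps^{2r-1}\big(Z_r(1,0)+O(\eps)\big).$$
Let $0\le i<i_0$ and $m_1=m$. If $i=2r-2$, we take all other $m_j$ equal to $1$. If $i=2r-3$, we take $m_2=\lfloor1/\eps\rfloor$ and the remaining $m_j$ equal to $1$. In both cases the word is
$$y\mapsto y+m\eps^{i+1}Z_r(1,0)+O(\eps^{i+1}).$$
Since the vectors $Z_r(1,0)$ form a basis, we can compose such words and their inverses. For every $b$ with $|b|\le\rho\eps^i$ we find a word $W$ with
\begin{equation}\label{eq:word}
|W(y)-y-b|\le C_\rho\eps^{i+1}\quad\text{on }\BB_\rho.
\end{equation}
This word visits only times $j$ with $|j-n|\le C_\rho\sqrt n$, and it visits each of them a bounded number of times. In normalized coordinates its partial compositions keep $\BB_\rho$ in a bounded set, and their Jacobians are bounded above and below. A telescoping sum over its single steps gives, for all $\rho'$ large enough in terms of $\rho$,
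\begin{equation}\label{eq:inv}
\|w_n\circ W-w_n\|_{L_2(\BB_\rho)}\le C_\rho E_n(\rho').
\end{equation}

\emph{Step 5: induction over scales.} We claim that $\omega_n(\rho\eps^i,\rho)\to0$ for all $\rho$ and all $0\le i\le i_0$. For $i=i_0$ this follows from the Lipschitz bound. Assume it for $i+1$, and put $\tilde w=w_n*\psi_\sigma$ with $\sigma=\rho'\eps^{i+1}$. Then $\|\tilde w-w_n\|_{L_2(\BB_{\rho'})}\le\omega_n(\sigma,\rho')$. The function $\tilde w$ has Lipschitz constant $C/\sigma$, so \eqref{eq:word} gives $|\tilde w\circ W-\tilde w(\cdot+b)|\le C_\rho/\rho'$ on $\BB_\rho$. Together with \eqref{eq:inv} we obtain
$$\omega_n(\rho\eps^i,\rho)\le C_\rho\big(E_n(\rho')+\omega_n(\rho'\eps^{i+1},\rho')+1/\rho'\big).$$
Letting first $n\to\infty$ and then $\rho'\to\infty$ proves the claim for $i$. The case $i=0$ is \eqref{eq:goal}. \hfill$\square$

\subsection{Proof of Theorem \ref{th:rate}}

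Under (A4) the fields $AH$ are uniformly regular on compact sets of gains, so no truncation of $H$ is needed. It suffices to consider large $n$. Put $k=\lceil\sqrt n\rceil$, and note that $t_n\asymp n^{1-\beta}$ and $t_k=o(t_n)$. Let $\pi_n=\pi_{k,n}$ be given by Proposition \ref{prop:para} with $2K$ in place of $K$. Then
\begin{equation}\label{eq:pin}
|\cP^A_{k,n}\varphi_A-(1+\pi_n)\varphi_A|\le Cn^{-K}Q_M.
\end{equation}

\emph{Proof of (i).} Let $\tilde U$ be the normalized procedure started at time $k$ from an independent vector with density $\varphi_A$ and driven by the same innovations as $U$. As $H$ grows at most linearly, $\E|U_k|^2\le Cke^{Ct_k}$. By Lemma \ref{lem:contr} and Chebyshev's inequality there is $c_1>0$ such that
\begin{equation}\label{eq:couple}
\PP(|U_n-\tilde U_n|>\sigma_n)\le C\sigma_n^2,\qquad\sigma_n=\exp(-c_1n^{1-\beta}).
\end{equation}
The density $\cP^A_{k,n}\varphi_A$ of $\tilde U_n$ is bounded. For a cube $\mathcal C$ with side length $\ell\ge\ell_n:=\sigma_n^{1/(2d)}$ we get
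$$|\PP(U_n\in\mathcal C)-\PP(\tilde U_n\in\mathcal C)|\le C(\sigma_n^2+\sigma_n\ell^{d-1})\le C\sigma_n^{1/2}\ell^d.$$
With \eqref{eq:pin} this is the first assertion. By \eqref{eq:pin} the law of $\tilde U_n$ is also within $Cr_n$ of $\mathcal N(0,\Sigma_A)$. A maximal coupling of $\tilde U_n$ and $Z_n$, combined with \eqref{eq:couple}, gives the second assertion.

\emph{Proof of (ii).} Fix an interval $\cI\subset(0,A_0)$ as in Lemma \ref{lem:pair}, and write $p_n^A$ for $p_n$. All bounds below are uniform on $\cI$. Lemma \ref{lem:lip} for the first steps and \eqref{eq:dom} for the others give $p_n^A\le C_MQ_M$. Apply \eqref{eq:pin} and \eqref{eq:couple} with $k$ in place of $n$ and $2K$ in place of $K$. For a large constant $b$ and $\rho_n=b\sqrt{\ln n}$ we obtain
\begin{equation}\label{eq:tail}
\int_{|y|>\rho_n}p_k^A(y)\dd y\le Cn^{-K}.
\end{equation}
On $\BB_{2\rho_n}$ the function $1/\varphi_A$ and its first derivatives in $(A,y)$ are bounded by a power of $n$. So for a suitable $K_1$ the function
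$$w_A(y)=n^{-K_1}\chi(y/\rho_n)\,p_k^A(y)/\varphi_A(y)$$
satisfies $|w_A|\le1$. By Lemma \ref{lem:lip} it has Lipschitz constant $\Lambda=\exp(Ck^{1-\beta})$ on $\cI\times\R^d$. From \eqref{eq:tail} we get $\|p_k^A-n^{K_1}w_A\varphi_A\|_1\le Cn^{-K}$ and $|1-n^{K_1}\int w_A\varphi_A|\le Cn^{-K}$. Therefore
\begin{equation}\label{eq:red}
\|p_n^A-\cP_{k,n}^A\varphi_A\|_1\le n^{K_1}e_{k,n}(A,w_A)+Cn^{-K}.
\end{equation}

Consider the set of bad gains at time $n$,
$$\mathcal B_n=\{A\in\cI:e_{k,n}(A,w_A)>n^{-K-K_1}\}.$$
We apply Proposition \ref{prop:key} with $K_2=2(K+K_1+1)$ in place of $K$ and with
$$m=\lceil n^{K_2}\rceil,\qquad\delta=\Lambda^{-2},\qquad\delta'=e^{-ct_n/2},$$
where $c$ is the constant of that proposition. Its right-hand side is then $O(n^{-K-K_1-1})$. For large $n$, an interval of length $\delta$ therefore contains fewer than $m$ points of $\mathcal B_n$ at mutual distances at least $\delta'$. Consequently $\mathcal B_n$ is covered by
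$$Cm/\delta=\exp\big(o(n^{1-\beta})\big)$$
intervals of length $2e^{-ct_n/2}$. For every $s>0$, the $s$-th powers of the lengths of all these intervals, over all $n$, have a finite sum. Hence $\limsup_n\mathcal B_n$ has Hausdorff dimension zero.

For $A$ outside this set, \eqref{eq:red} and \eqref{eq:pin} give the asserted expansion. It remains to take the union of the exceptional sets over countably many intervals $\cI$. The bound \eqref{eq:rate} follows because $\|\pi_n\varphi_A\|_1\le Cr_n$. For $K=2$ the errors are summable, which gives convergence almost everywhere. \hfill$\square$

\subsection{Proofs of the bounds stated in Subsection \ref{sub:bounds}}\label{pf:bounds}

We use the notation $\eps=\sqrt{\gamma_n}$ and $\alpha=\alpha_n$ from \eqref{eq:T}.

\begin{proof}[Proof of Lemma \ref{lem:contr}]
Put $z=y-y'$. Then $T_n(y,\eta)-T_n(y',\eta)=z-\eps^2(\bar G-\alpha I)z+O(\eps^4|z|)$, where $\bar G$ is the average of $\D G(\cdot,\eta)$ over a non-random segment. By (R1), (R2) and $\alpha_n\to\bar\alpha$,
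$$\E|T_n(y,\eta)-T_n(y',\eta)|_S^2\le(1-c_0\gamma_n)|z|_S^2$$
for large $n$. The lemma follows by iteration.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:super}]
Write $T_n^{-1}(y,\eta)=y+\Delta$. From \eqref{eq:T} and (R1) we get
$$|\Delta|\le C(\eps|\xi|+\eps^2|y|),\qquad\Delta=\eps G(\eps y,\eta)-\alpha\eps^2y+O\big(\eps^3(|\xi|+|y|)\big).$$
The first relation shows that $V(y+s\Delta)/V(y)$ and its inverse are at most $C(1+|\xi|^2)$ for $0\le s\le1$. The Jacobian in \eqref{eq:P} is $1+O(\eps^2)$, with a constant that does not depend on $M$. These two facts give the lower bound.

By the second relation and (R2), $\langle Sy,\E\Delta\rangle\ge\eps^2(c_0V(y)/2-C)$ for large $n$. We have $\nabla Q=-MQV^{-1}Sy$ and $|\nabla^2Q|\le C_MQV^{-1}$. Taylor's formula and the moment assumption yield
$$\E Q(y+\Delta)\le Q(y)\Big(1-\frac{Mc_0}2\eps^2+\frac{C_M\eps^2}{V(y)}+C_M\eps^4\Big).$$
We now include the Jacobian. For large $M$ and $n\ge n_0(M)$ we get $\cP_nQ\le Q(1-2\gamma_n+C_M\gamma_n/V)$. The function $Q(C_M/V-1)_+$ is bounded and has compact support, so it is at most $C\varphi$.
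\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
Keep $\alpha$ fixed, regard \eqref{eq:T} as a smooth family of maps $T_\eps$ for small $\eps\ge0$, and expand \eqref{eq:P} at $\eps=0$. Let $x=T_\eps^{-1}(y)$. We have $\|\D T_\eps-I\|\le1/2$. By implicit differentiation, every derivative of $x$ with respect to $(\eps,y)$ is bounded by a polynomial in $|x|$ and $|\xi|$. Moreover, $1+|y|\le C(1+|x|)(1+|\xi|)$, and $f$ is a Schwartz function. Hence every $\eps$-derivative of $f(x)\det\D_yx$ is at most $C(1+|\xi|)^CQ(y)$. Taking expectations, we get
$$\Big|\cP_nf-f-\sum_{i=1}^m\eps^i\cL_if\Big|\le C\eps^{m+1}Q$$
with linear operators $\cL_i$ that depend on $\alpha$.

We identify these operators from $\int u\,\cP_nf=\int f(y)\,\E[u(T_\eps(y))]\dd y$, where $u$ is smooth with compact support. In $T_\eps(y)-y$ the coefficient of $\eps^i$ is a polynomial in $y$ of degree at most $i-1$. So the coefficient of $\eps^i$ in $\E[u(T_\eps(y))]$ is $\sum_{1\le|\nu|\le i}a_{i,\nu}(y)\partial^\nu u(y)$, with polynomials $a_{i,\nu}$ of degree at most $i-|\nu|$. It follows that
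$$\cL_if=\sum_{1\le|\nu|\le i}(-\partial)^\nu(a_{i,\nu}f).$$
This function has integral zero. Thus $\cL_i$ maps $\cH_l$ into $\cH_1\oplus\dots\oplus\cH_{l+i}$. Explicitly, $\cL_1=0$ and $\cL_2f=\cL f-(\alpha-\bar\alpha)\operatorname{div}(fy)$. We put
$$\mathcal R_nf=-(\alpha-\bar\alpha)\operatorname{div}(fy)+\sum_{i=3}^m\eps^{i-2}\cL_if.$$
Every block of $\mathcal R_n$ is $O(r_n)$. If $q=l'-l\ge3$, only the terms with $i\ge q$ contribute, and the block is $O(\eps^{q-2})=O(r_n^{q/3})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
We work with the variable $\theta$, since the normalization \eqref{eq:U} costs only a factor $Cn^C$. Let $x=x(A,\theta)$ solve $x-A\gamma_jH(x,\eta)=\theta$, and put $\xi=H(0,\eta)$. One step acts on densities by $P_jf(\theta)=\E[f(x)\det\D_\theta x]$. The assumption on $A\gamma_jL$ gives
\begin{gather*}
1+|\theta|\le(1+|x|)\big(1+C\gamma_j(1+|\xi|)\big),\qquad\|\D_\theta x-I\|+\|\D_\theta^2x\|\le C\gamma_j,\\
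|\partial_Ax|+\|\partial_A\D_\theta x\|\le C(1+|\xi|+|x|).
\end{gather*}
The first line implies $P_jQ_M\le C_MQ_M$, which proves the first assertion. With $\|f\|_*=\sup_\theta(1+|\theta|)(|f|+|\nabla f|)(\theta)$ we also get
$$\|P_jf\|_*\le(1+C\gamma_j)\|f\|_*,\quad\|P_jf\|_\infty\le(1+C\gamma_j)\|f\|_\infty,\quad\|(\partial_AP_j)f\|_\infty\le C\|f\|_*.$$
The Lipschitz bound in $\theta$ follows by iterating the first inequality. The bound in $A$ follows from all three by the product rule.
\end{proof}

\end{document}
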